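\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}

\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\W{{\mathcal W}}
\newcommand\proj{\mathbb P}
\newcommand\Co{\mathbb C}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the uniqueness of interpolating curves in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general rational curve of degree $d>r\geq 3$ in $\proj^r$ is the only such curve through $n$ general points of it if and only if $(r-1)n>(r+1)d+r-3$. For $r\geq 4$ we obtain the corresponding sharp statement in every genus $g$, when $d$ exceeds an explicit bound which is linear in $g$.
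\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Consider the family of smooth complex curves of genus $g$ and degree $d\geq \max(2g-1,g+r)$ in $\proj^r$, $r\geq 3$. It is irreducible of dimension
$$D=(r+1)d-(r-3)(g-1).$$
We say that its general member $C$ is \emph{determined by $n$ points} if no other member contains $n$ general points of $C$. A point imposes $r-1$ conditions, so one expects this to happen as soon as $(r-1)n>D$.

In this paper we show that a general rational curve of degree $d>r$ is determined by $n$ points exactly when $(r-1)n>D$. In arbitrary genus we show that this inequality is sufficient if
\begin{equation}\label{range}
r\geq 4,\qquad d\geq g+r,\qquad d\geq \frac{2r(3r+1)}{r^2-2r-7}\,g,
\end{equation}
and that it is necessary if $d\geq 2g+r+\lfloor (r-1)/2\rfloor$. The coefficient of $g$ in \eqref{range} is $104$ for $r=4$ and $20$ for $r=5$, and it decreases to $6$ as $r$ grows.

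The proof of sufficiency uses a second curve. A conormal vector to the locus of configurations lying on a curve is an element of the kernel of a Gaussian map, and it defines a new map of $C$ to projective space, of much lower degree. Two curves through the same points have the same conormal vectors, so the two new curves also share $n$ points. We prove that the new curve is general, and for a general curve of its degree $n$ points are more than enough.

The \emph{existence} of curves through general points is well understood. It was settled for rational curves by Sacchiero and Ran (\cite{sa}, \cite{ran}), for nonspecial curves by Atanasov, Larson and Yang (\cite{aly}), and for all Brill--Noether curves by Larson and Vogt (\cite{lv}); see \cite{st} for canonical curves. Apart from a few exceptions, these theorems imply that when $(r-1)n\geq D$ only finitely many curves pass through $n$ general points of $C$. One further point then singles out $C$ (Lemma \ref{onemore}). As far as we know this was the best general statement on uniqueness, and the problem is to decide whether the further point is needed. Counting parameters does not decide it: a curve of degree $5$ and genus $2$ in $\proj^3$ has $D=20$ and is of type $(2,3)$ on a quadric, and $11$ of its points also lie on a curve of type $(3,2)$.

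The same gap between finiteness and uniqueness occurs in the Waring problem, where it was closed by Chiantini, Ottaviani and Vannieuwenhoven in the overdetermined case (\cite{cov}) and by Galuppi and Mella in the case of equality (\cite{gm}). Our two theorems are the analogues for curves. The idea of comparing the tangent spaces given by two solutions comes from that subject (see \cite{cc}).

For rational curves the question can also be read in coding theory: it asks when a generalized Reed--Solomon code is determined by a subcode. Wieschebrink (\cite{wi}) and M\'arquez-Corbella, Mart\'inez-Moro and Pellikaan (\cite{mmp}) recover the code when the products of words of the subcode span the square of the code, which requires the dimension of the subcode to grow with that of the code. Corollary \ref{codes} gives the exact condition for general subcodes of any dimension $m\geq 4$ over $\Co$.

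We do not settle the question for all Brill--Noether curves. Outside the range \eqref{range}, and in particular for canonical curves, our argument for uniqueness does not apply.

In section 2 we set up the evaluation maps and the Gale transform. In section 3 we describe the conormal vectors by means of a Gaussian map and we reduce uniqueness to the dominance of a certain projection. In section 4 we prove this dominance and deduce uniqueness. In section 5 we treat the case $(r-1)n=D$ by specializing the points onto a reducible curve, and we complete the case of rational curves.

\section{Pointed curves and their Gale transforms}

Fix $g$ and $r\geq 3$, and put $m=r+1$. Let $\M_n(d)$ be the moduli space of maps $\phi:C\to\proj^r$ of degree $d$, where $C$ is a smooth curve of genus $g$ with $n$ distinct marked points $p_1,\dots,p_n$ and $H^1(\phi^*\OO(1))=0$. It is irreducible of dimension $D+n$, and it carries the evaluation map
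$$\ev_n:\M_n(d)\to(\proj^r)^n .$$
For $d\geq\max(2g-1,g+r)$, the general curve is determined by $n$ points if and only if $\ev_n$ is birational onto its image.

We write $\Gamma=p_1+\dots+p_n$. If $\phi$ is unramified, with normal bundle $N$, then $H^1(N)=0$, and the kernel and the cokernel of the differential of $\ev_n$ are $H^0(N(-\Gamma))$ and $H^1(N(-\Gamma))$. Moreover $\chi(N(-\Gamma))=D-(r-1)n$. We shall use the main result of \cite{aly}.

\begin{TEO}[Atanasov, Larson, Yang]\label{ALY}
Let $C\subset\proj^r$ be a general nonspecial curve of genus $g$ and degree $d\geq g+r$, with $(d,g,r)\neq(5,2,3),(6,2,4),(7,2,5)$. If $\Gamma$ is a general effective divisor of any degree on $C$, then $H^0(N(-\Gamma))=0$ or $H^1(N(-\Gamma))=0$.
\end{TEO}

The following remark is used several times. If a morphism from an irreducible variety is generically finite onto its image, then its general fibre is entirely contained in any prescribed dense open subset.

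\begin{LEM}\label{onemore}
Assume that the general map in $\M_n(d)$ is unramified and birational onto its image, and that $H^0(N(-p_1-\dots-p_{n-1}))=0$. Then $\ev_n$ is birational onto its image.
\end{LEM}

\proof
The map $\ev_{n-1}$ is generically finite onto its image. Let $\phi_1,\dots,\phi_l$ be a general fibre. Each $\phi_i$ is birational onto its image and sends the marked points to smooth points of it, so the $l$ image curves are distinct. A general point of the first one is smooth and lies on none of the others.
\endproof

Assume now $n>\max(2g+2,\,d+1-g)$, and set
$$h=d+1-g,\qquad j=n-h,\qquad d'=n+2g-2-d=j+g-1 .$$
Let $\PP$ be the moduli space of the data $P=(C,p_1,\dots,p_n,L,\lambda)$, where $L$ is a line bundle of degree $d$ with $H^1(L)=H^0(L(-\Gamma))=0$ and $\lambda$ is a trivialization of $L|_\Gamma$. It is smooth and irreducible. The line bundle
$$M=\omega_C(\Gamma)\otimes L^{-1}$$
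has degree $d'$, satisfies $H^1(M)=H^0(M(-\Gamma))=0$, and is trivialized on $\Gamma$ by $\lambda$ and the residue map. Restriction to $\Gamma$ makes $H^0(L)$ and $H^0(M)$ into subspaces of $\Co^n$, of dimensions $h$ and $j$. By the residue theorem each is the orthogonal of the other. This is Goppa's description of the Gale transform (see \cite{ep}).

Let $\X$ and $\Y$ be the vector bundles on $\PP$ with fibres $H^0(L)^m$ and $H^0(M)^m$. We write their points as $(P,x)$ and $(P,\xi)$, with $x=(x_1,\dots,x_m)$ and $\xi=(\xi_1,\dots,\xi_m)$. Restriction to $\Gamma$ gives maps to the space of $m\times n$ matrices,
$$\epsilon:\X\to\Co^{m\times n},\qquad \epsilon':\Y\to\Co^{m\times n}.$$
A point of $\X$ such that the $x_a$ have no common zero is a point of $\M_n(d)$ together with a lift of each $\phi(p_i)$ to $\Co^m\setminus\{0\}$. Hence on this open set $\epsilon$ is a restriction of the pull-back of $\ev_n$ by $(\Co^m\setminus\{0\})^n\to(\proj^r)^n$. In particular $\epsilon$ is birational onto its image if and only if $\ev_n$ is. The same relation holds between $\epsilon'$ and the evaluation map of $\M_n(d')$.

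\section{The conormal vectors}

In this section and in the next one we assume \eqref{range}, and $n$ is the least integer with $(r-1)n>D$. Thus $m\geq5$, $h\geq m$, and $c=(r-1)n-D$ satisfies
\begin{equation}\label{c}
1\leq c\leq m-2,\qquad (m-2)j=2h+4g-4+c .
\end{equation}
It follows that $j\geq3$.

\subsection{Gaussian maps}

The first Gaussian map of $L$ and $M$ (see \cite{wahl}) is defined on the kernel of the multiplication $H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$. It sends $\sum x_a\otimes\xi_a$ to the section $\sum \xi_a\,dx_a=-\sum x_a\,d\xi_a$ of $\omega_C\otimes L\otimes M$. In a local coordinate and in local trivializations, $\sum x_a\otimes \xi_a$ lies in its kernel if and only if
\begin{equation}\label{gauss}
x\cdot\xi=x'\cdot\xi=0,\qquad\text{or equivalently}\qquad x\cdot\xi=x\cdot\xi'=0 .
\end{equation}

Let $\X^0\subset\X$ be the open set where $x_1,\dots,x_m$ are linearly independent and define an embedding with $H^0(N(-\Gamma))=0$. It is dense by Theorem \ref{ALY}, and on it $d\epsilon$ is injective with cokernel of dimension $c$. We identify $\Co^{m\times n}$ with its dual in the standard way.

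\begin{LEM}\label{conormal}
At a point $(P,x)$ of $\X^0$, the annihilator of the image of $d\epsilon$ consists of the matrices $\epsilon'(P,\xi)$, where $\xi\in H^0(M)^m$ satisfies \eqref{gauss}.
\end{LEM}

\proof
This annihilator is the pull-back of the one for $\ev_n$, which is the orthogonal of $H^0(N)$ in $\bigoplus_i N^*_{p_i}$. By Serre duality the latter is the space of residues of sections of $N^*\otimes\omega_C(\Gamma)$. By the Euler sequence, $N^*\otimes L$ is the subbundle of $\OO_C^m$ orthogonal to $x$ and $x'$. So $H^0(N^*\otimes\omega_C(\Gamma))=H^0(N^*\otimes L\otimes M)$ is the space of solutions $\xi$ of \eqref{gauss}, and their residues are their restrictions to $\Gamma$.
\endproof

We also need to solve \eqref{gauss} for $x$. The \emph{rank} of $\xi$ is the dimension of the span of its components. If it is at least $2$, the $1$-jets of the $\xi_a$ define a generically surjective map from $\OO_C^m$ to the bundle of principal parts $P^1(M)$, locally given by $y\mapsto(y\cdot\xi,\,y\cdot\xi')$. Let $\F_\xi$ be its kernel and let $\tau(\xi)$ be the length of its cokernel. Then
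\begin{equation}\label{F}
\operatorname{rk}\F_\xi=m-2,\qquad \deg\F_\xi=\tau(\xi)-(2d'+2g-2),
\end{equation}
and the solutions $x$ of \eqref{gauss} form the space $H^0(\F_\xi\otimes L)$.

The number $\tau(\xi)$ is the degree of the greatest common divisor of the Wronskians $\xi_a\xi_b'-\xi_b\xi_a'$. So it equals twice the degree of the base divisor of $\xi$ plus the degree of the ramification divisor of the map defined by $\xi$. We use the same notation for triples of sections.

\subsection{Strategy of the proof of uniqueness}

Let $\W$ be the variety of triples $(P,x,\xi)$ with $(P,x)\in\X^0$ and $\xi$ a solution of \eqref{gauss}. It is a vector bundle of rank $c\geq 1$ on $\X^0$, hence it is irreducible.

\begin{PROP}\label{criterion}
Assume that the projection $\W\to\Y$ is dominant and that $\epsilon'$ is birational onto its image. Then $\epsilon$ is birational onto its image.
\end{PROP}

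\proof
Let $(P,x,\xi)\in\W$ be general and suppose that $\epsilon(\tilde P,\tilde x)=\epsilon(P,x)$. Since $\epsilon$ is generically finite onto its image, $(\tilde P,\tilde x)$ lies in $\X^0$. The common value is a smooth point of the closure of $\epsilon(\X)$, and the tangent space there is the image of $d\epsilon$ at either of the two points. By Lemma \ref{conormal} there is a $\tilde\xi$ with $\epsilon'(\tilde P,\tilde\xi)=\epsilon'(P,\xi)$.

The first assumption says that $(P,\xi)$ is general in $\Y$, so the second gives $\tilde P=P$. Finally $\tilde x=x$, because $H^0(L(-\Gamma))=0$.
\endproof

Both assumptions will follow from lower bounds for the codimension of loci of special $\xi$. The hypothesis \eqref{range} enters through the integer
$$\beta_0=3d'+2g-1-n=2j+5g-4-h .$$
By \eqref{c} we have
\begin{align*}
(m-2)\big[(m-2)(j-3)-m\beta_0\big]={}&(m^2-4m-4)h-(5m^2-6m+8)g\\
&+m^2+8m-4-(m+2)c .
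\end{align*}
As $h>d-g$ and $c\leq m-2$, the right hand side is larger than $(r^2-2r-7)d-2r(3r+1)g\geq0$. Therefore
\begin{equation}\label{key}
(m-2)(j-3)>m\beta_0 .
\end{equation}
In particular $\beta_0\leq j-4$, that is,
\begin{equation}\label{nbig}
n\geq 2d'+3g+2 .
\end{equation}

\section{Uniqueness}

Fix a general $P\in\PP$. Then $C$ is a general curve and $M$ is general in $\Pic^{d'}(C)$. We begin with base points and ramification.

\begin{LEM}\label{torsion}
Let $T\subset H^0(M)^3$ be an irreducible subvariety of codimension $s$, whose general element $\xi$ has rank $3$ and $\tau(\xi)=\tau>0$. Then $s\geq\frac35\tau$, and equality can hold only if $g>0$ and $j=g+3$.
\end{LEM}

\proof
Let $b$ be the degree of the base divisor of $\xi$. The map defined by $\xi$ is a cover $C\to C_0$ of some degree $e$, followed by the normalization $C_0\to\proj^2$ of a plane curve of degree $f\geq2$. Let $\kappa$ be the degree of the ramification divisor of $C_0\to\proj^2$. We have $d'=ef+b$. Since $C$ is general, there are two possibilities: either $C_0$ has genus $g$ and $C\to C_0$ is \'etale (so that $e=1$ unless $g=1$), or $C_0=\proj^1$ and $e\geq2$.

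We may replace $T$ by a component of the locus of triples with the same discrete invariants. Then $T$ is invariant under $GL_3$, and it moves in a family with general $(C,M)$.

In the first case $\tau=2b+e\kappa$. Letting $(C,M)$ vary and taking triples up to scalars, we get a family with $(4g-3)+(3j-1)-s=3d'+g-1-s$ moduli. Its members are determined, up to finitely many choices, by the base divisor and the image curve. By the lemma of Arbarello and Cornalba (\cite{ac}, see also \cite[Section 3.B]{hm}), the family of image curves has dimension at most $h^0(N_0)$. Here $N_0$ is the normal sheaf of a general map $C_0\to\proj^2$ of the family modulo its torsion, a line bundle of degree $3f+2g-2-\kappa$. This family is invariant under $PGL_3$ and dominates the moduli space of curves, so its dimension exceeds $g$. Hence $N_0$ is nonspecial and $h^0(N_0)=3f+g-1-\kappa>g$. We get $\kappa<3f$ and
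$$s\geq 3d'-3f+\kappa-b=2b+3f(e-1)+\kappa\geq\tau .$$

In the second case $\tau=2b+(2e+2g-2)+e\kappa$. Put
$$u=2(e-1)+b,\qquad v=3(e-1)(f-2).$$
By the Brill--Noether theorem (\cite[Chapter V]{acgh}), the variety $G^1_e(C)$ has dimension $2e-2-g\geq0$. The pencil and the base divisor give a point in the fibre over $M$ of the map
$$G^1_e(C)\times C^{(b)}\to\Pic^{d'}(C),\qquad (A,B)\mapsto fA+B .$$
Since $M$ is general, this fibre has dimension $u-2g$, so $u\geq 2g$. Once the pencil and the base divisor are fixed, the components of $\xi$ lie in a vector space of dimension $f+1$. Hence
$$s\geq 3j-(u-2g)-3(f+1)=2u+v-g\geq3g .$$
The Pl\"ucker formula on $\proj^1$ gives $2\kappa\leq3(f-2)$, and $e\leq2(e-1)$, so $e\kappa\leq v$. Using $2(e-1)\geq g$ we obtain
$$\tau\leq 2u+g+v\leq s+2g\leq\tfrac53 s .$$
If equality holds then $s=3g>0$, $v=0$ and $u=2g$. So $d'=2e+b=2g+2$, that is, $j=g+3$.
\endproof

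Next we show that it is rare for $\F_\xi$ to have a very negative quotient.

\begin{LEM}\label{quot}
Let $\delta\in\{0,1\}$ and let $A$ be a line bundle of degree $d'-n+\delta$ on $C$. Let $S\subset H^0(M)^m$ be an irreducible subvariety whose general element $\xi$ has rank at least $3$ and satisfies $a=\dim\Hom(\F_\xi,A)>0$. Then
$$\codim S>\tau(\xi)+a-\delta .$$
\end{LEM}

\proof
Put $t=\tau(\xi)+a-\delta\geq0$ and suppose that $\codim S\leq t$.

If there were a generically surjective map $\F_\xi\to A\oplus A$, then by \eqref{F} and \eqref{nbig} its kernel would have degree at least $2(n-2d'-g)>0$. This is impossible for a subsheaf of $\OO_C^m$. Hence all maps $\F_\xi\to A$ factor through a single quotient line bundle $Q$, and
$$a=h^0(A\otimes Q^{-1})\leq\deg A-\deg Q+1 .$$
The kernel $\G$ of $\F_\xi\to Q$ is a subbundle of $\OO_C^m$ of rank $m-3$. By \eqref{F}, the integer $\beta=-\deg\G$ satisfies
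\begin{equation}\label{beta}
0\leq\beta\leq\beta_0-t .
\end{equation}

If $\beta=0$, then $\G$ is a constant subbundle and $\xi$ is orthogonal to it. So $\dim S\leq3(m-3)+3j$, which gives $(m-3)(j-3)\leq t\leq\beta_0$. This contradicts $\beta_0\leq j-4$.

If $\beta>0$, then $\G$ is not constant, so its local sections and their derivatives span a subsheaf of $\OO_C^m$ of rank at least $m-2$. For a local section $y$ of $\G$ we have $y\cdot\xi=y\cdot\xi'=0$, and therefore $y'\cdot\xi=0$. Thus $\xi\in H^0(\mathcal E\otimes M)$, where $\mathcal E\subset\OO_C^m$ is a subbundle of rank at most $2$ which depends only on $\G$. A general projection embeds $\mathcal E$ in $\OO_C^2$ as a subsheaf, so $h^0(\mathcal E\otimes M)\leq2j$.

It remains to count the subbundles $\G$ (compare \cite{pr}). The tangent space to the Quot scheme at $\G$ is the space of sections of $\G^*\otimes(\OO_C^m/\G)$. This bundle is globally generated, of rank $3(m-3)$ and degree $m\beta$, so it has at most $3(m-3)+m\beta$ independent sections. With \eqref{beta} we find
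$$mj-t\leq\dim S\leq 2j+3(m-3)+m(\beta_0-t).$$
Hence $(m-2)j\leq m\beta_0+3(m-3)$, which contradicts \eqref{key}.
\endproof

We can now check the first assumption of Proposition \ref{criterion}.

\begin{PROP}\label{dominant}
The projection $\W\to\Y$ is dominant.
\end{PROP}

\proof
The fibre $\W_P$ of $\W$ over $P$ is irreducible of dimension $mh+c$. Let $S$ be the closure of its image in $H^0(M)^m$. It is irreducible and invariant under $GL_m$, and we must prove that $\codim S=0$. Let $(x,\xi)\in\W_P$ be general, so that $\xi\neq0$.

The rank of $\xi$ is at least $3$. Otherwise, after a change of basis, either $\xi=(\xi_1,0,\dots,0)$, or $\xi=(\xi_1,\xi_2,0,\dots,0)$ with $\xi_1\xi_2'-\xi_2\xi_1'\neq0$. In both cases \eqref{gauss} gives $x_1=0$, whereas the $x_a$ are independent.

Put $\tau=\tau(\xi)$ and $a=h^1(\F_\xi\otimes L)$. The fibre of $\W_P$ over $\xi$ is open in $H^0(\F_\xi\otimes L)$. By \eqref{F} and Riemann--Roch it has dimension $(m-2)h-(2j+4g-4)+\tau+a$. Using \eqref{c} we obtain
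\begin{equation}\label{codim}
\codim S=\tau+a .
\end{equation}
By Serre duality $a=\dim\Hom(\F_\xi,M(-\Gamma))$. So Lemma \ref{quot} with $\delta=0$ shows that $a=0$.

Suppose that $\tau>0$. Let $S_i$ be the closure of the projection of $S$ to the first $i$ factors $H^0(M)$. As $S$ is invariant under permutations of the factors, the differences $\dim S_i-\dim S_{i-1}$ do not increase with $i$. Hence $\codim S\geq\frac m3\codim S_3$. The general element of $S_3$ has rank $3$ and satisfies $\tau(\xi_1,\xi_2,\xi_3)\geq\tau$. By \eqref{codim} and Lemma \ref{torsion},
$$\tau=\codim S\geq\frac m3\codim S_3\geq\frac m5\,\tau .$$
This forces $m=5$, $g>0$ and $j=g+3$. But for $m=5$, \eqref{range} and \eqref{c} give $3j>2h>206g$, a contradiction. So $\tau=0$ and $\codim S=0$.
\endproof

\begin{TEO}\label{main}
Assume \eqref{range}. If $(r-1)n>D$, then a general curve of degree $d$ and genus $g$ in $\proj^r$ is determined by $n$ points.
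\end{TEO}

\proof
It is enough to consider the least such $n$. By Propositions \ref{criterion} and \ref{dominant}, we only need to show that $\epsilon'$ is birational onto its image. For this we apply Lemma \ref{onemore} to $\M_n(d')$.

Let $\xi\in H^0(M)^m$ be general. It has rank at least $3$, because $j\geq3$. Lemma \ref{torsion} with $T=H^0(M)^3$ gives $\tau(\xi)=0$, so $\xi$ defines an unramified map of degree $d'$. This map is birational onto its image. Indeed, for $g\neq1$ a general curve is not a nontrivial \'etale cover, and for $g=1$ the bundle $M$ is very ample.

The normal bundle of this map is $\F_\xi^*\otimes M$. Lemma \ref{quot} with $S=H^0(M)^m$ and $\delta=1$ gives
$$\Hom\big(\F_\xi,M(-p_1-\dots-p_{n-1})\big)=0 ,$$
which is the vanishing required in Lemma \ref{onemore}.
\endproof

\section{The case of equality}

We now drop the assumptions of section 3. If $(r-1)n<D$, the fibres of $\ev_n$ have positive dimension. If $(r-1)n=D$, uniqueness would make $\ev_n$ birational onto $(\proj^r)^n$, as it is for rational normal curves through $r+3$ points. We exclude this by producing a disconnected fibre. Put $k=\lfloor(r-1)/2\rfloor$, so that $r-2\leq2k\leq r-1$.

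\begin{TEO}\label{equality}
Let $r\geq3$ and $d\geq2g+r+k$. If $(r-1)n=D$, then at least two curves of degree $d$ and genus $g$ pass through $n$ general points of $\proj^r$.
\end{TEO}

\proof
Neither $(d,g,r)$ nor $(d-k,g,r)$ is an exception in Theorem \ref{ALY}. In particular $\ev_n$ is dominant and generically finite. Let $\overline\M$ be the closure of $\M_n(d)$ in the coarse moduli space of stable maps (\cite{fp}). If $\ev_n$ had degree one, all fibres of $\overline\M\to(\proj^r)^n$ would be connected, by Zariski's main theorem.

From $(r-1)n=(r+1)h+4g-4$, where $h=d+1-g$, we get $n\geq h\geq g+k+2$. Let $Z\subset(\proj^r)^n$ be the irreducible variety of configurations $(q_1,\dots,q_n)$ such that $q_1,\dots,q_{k+2}$ lie in a $k$-plane.

We claim that $Z$ is contained in the image of the boundary $\overline\M\setminus\M_n(d)$. This image is closed, so we may take a general point of $Z$. Then $q_1,\dots,q_{k+2}$ lie on a rational normal curve $R$ of degree $k$. The $n-k-1$ points $q_{k+2},\dots,q_n$ are general in $\proj^r$. Since $2k\leq r-1$, we have
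$$(r-1)(n-k-1)\leq D-k(r+1).$$
So by Theorem \ref{ALY} these points lie on a smooth nonspecial curve $C_1$ of degree $d-k$ and genus $g$. Join $C_1$ and $R$ over $q_{k+2}$ by a contracted $\proj^1$ which carries the $(k+2)$-nd marked point. The resulting stable map $\phi$ has $H^1(\phi^*\OO(1))=0$, hence $H^1(\phi^*T_{\proj^r})=0$. It can therefore be smoothed, and the claim follows.

Next we find a fibre over $Z$ with an isolated point in $\M_n(d)$. Since $h\geq r+2$, a general $C\subset\proj^r$ is the isomorphic projection, from a general point, of a nondegenerate curve in $\proj^{r+1}$. Secant varieties of curves have the expected dimension, and $2k+3\geq r+1$. So the centre of the projection lies in the span of $k+2$ distinct points of that curve. Their images $p_1,\dots,p_{k+2}\in C$ lie in a $k$-plane.

Complete these points to a divisor $\Gamma$ by adding $n-k-2\geq g$ general points of $C$. Then $\OO_C(\Gamma)$ is a general line bundle of degree $n$, so $H^0(N(-\Gamma))=0$ by Theorem \ref{ALY}. Hence $(C,p_1,\dots,p_n)$ is isolated in its fibre. By the claim this fibre also meets the boundary, so it is disconnected.
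\endproof

For rational curves the two theorems leave no case open.

\begin{COR}\label{rational}
Let $d>r\geq3$. A general rational curve of degree $d$ in $\proj^r$ is determined by $n$ points if and only if $(r-1)n>(r+1)d+r-3$.
\end{COR}

\proof
For $r\geq4$ the inequality is sufficient by Theorem \ref{main}. For $r=3$ it reads $n-1\geq2d$, and it is sufficient by Theorem \ref{ALY} and Lemma \ref{onemore}.

For the converse we only have to consider the case of equality. Then $(r-1)(n-d-1)=2d-2>2(r-1)$, so $2d-2\geq3(r-1)$. Hence $d\geq r+k$, and Theorem \ref{equality} applies.
\endproof

Finally, for $g=0$ the subspaces $H^0(L)\subset\Co^n$ of section 2 are the generalized Reed--Solomon codes of length $n$ and dimension $h$. If $2\leq h\leq n-2$, such a subspace determines the point of $\PP$, since $h+2$ points of $\proj^{h-1}$ lie on at most one rational normal curve. In terms of the map $\epsilon$, Corollary \ref{rational} thus takes the following form.

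\begin{COR}\label{codes}
Let $4\leq m<h\leq n-2$, let $U\subset\Co^n$ be a general generalized Reed--Solomon code of dimension $h$, and let $V\subset U$ be a general subspace of dimension $m$. Then $U$ is the only generalized Reed--Solomon code of dimension $h$ containing $V$ if and only if $m(n-h)>2n-4$.
\end{COR}

\end{document}
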